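\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathtt T}
\newcommand{\ttu}{\mathtt u}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\adv}{adv}

\begin{document}
\title{Height of weighted recursive trees:\\ tightness and expansion down to constant order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pain and S\'enizergues studied the height of weighted recursive trees whose total weight grows sub-polynomially. In their main regime they determined it up to an error $o(\log n/(\log\log n)^2)$. Under the same assumptions we reduce the error to $O(\log\log\log n)$, which is optimal in this generality. Under slightly stronger assumptions, satisfied by all their examples in this regime, we show that the height is the integer part of $H(\log n)+Z+o_{\P}(1)$, where $H$ is explicit and $Z$ is a finite random variable, and we find its almost sure fluctuations. We also prove that the height is tight around its median under a summability condition which requires no regularity of the weights.
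\end{abstract}

\section{Introduction}

Weighted recursive trees (WRTs), introduced by Borovkov and Vatutin \cite{BV}, are growing trees in which each new vertex picks its parent according to prescribed weights. When the total weight grows like a power of $n$, the first order of the height was found by S\'enizergues \cite{S}. Pain and S\'enizergues \cite{PS1} then identified it up to a tight error. In \cite{PS2} they turned to sub-polynomial growth, where they obtained the first terms of an expansion. To our knowledge, neither the expansion down to constant order nor tightness was known there. These two questions are the subject of this paper.

\subsection{The model}

\paragraph{Definition.} Let $(w_n)_{n\ge1}$ be non-negative numbers with $w_1>0$, and let $W_n=w_1+\dots+w_n$. The tree $\T_1$ consists of a root $\ttu_1$. To obtain $\T_{n+1}$, attach a vertex $\ttu_{n+1}$ to $\ttu_i$ with probability $w_i/W_n$, $1\le i\le n$, independently of the past. We call $n$ the label of $\ttu_n$, and set
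\[
p_n=\frac{w_n}{W_n},\qquad a_n=\sum_{i=1}^np_i,\qquad \tau_k=\min\{n:\hgt(\ttu_n)=k\}.
\]
Thus $\hgt(\T_n)\ge k$ if and only if $\tau_k\le n$. The number $a_n$ is the mean of $\hgt(\ttu_{n+1})$ and, up to $\sum_{i\le n}p_i^2$, its variance.

\paragraph{Notation.} We let $\N=\{0,1,\dots\}$. The positive constants $c,C$ may vary between occurrences, and $f\asymp g$ means $cg\le f\le Cg$. We write $-\fa=-2.338\ldots$ for the largest zero of the Airy function $\mathrm{Ai}$, and $\fc=2^{-1/3}\fa$.

\subsection{Arbitrary weights}

\begin{theorem}\label{thm:tight}
Assume that $\sum_n p_n^2W_n^\eta<\infty$ for some $\eta>0$, and let $m_n$ be a median of $\hgt(\T_n)$. Then $(\hgt(\T_n)-m_n)_{n\ge1}$ is tight.
\end{theorem}

The assumption holds for every summable weight sequence. It also holds whenever $W_n=O(n^C)$ and $\sum_{i\ge n}p_i^2=O(n^{-c})$, so it covers all the regimes of \cite{PS2} and the tightness regime of \cite{PS1}. A bound on the growth of $W_n$ alone carries no information: inserting zero weights slows this growth at will and only adds leaves to the tree.

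\subsection{Variance varying like powers of $\log n$, and beyond}\label{sec:main}

The main theorem of \cite{PS2} (Theorem 1.1 there) assumes that, with $x=\log n$,
\begin{equation}\label{eq:PS}
a_n=\int_1^{x}y^{-\alpha}L(y)\dd y+o\big(x^{-1-\alpha}(\log x)^2L(x)\big),\qquad \sum_{i\ge n}p_i^2=O(1/n),
\end{equation}
where $\alpha>0$ and $L>0$ satisfies $x^iL^{(i)}(x)/L(x)\to0$ for $i=1,2$. It gives an almost sure expansion of $\hgt(\T_n)$, starting with $\log n/(\alpha\log\log n)$, with error $o(\log n/(\log\log n)^2)$. The authors note that further assumptions would allow any fixed power of $\log\log n$ in this denominator.

\paragraph{Assumptions.} Let $\theta$ be a twice differentiable function, defined for large $x$, such that
\begin{equation}\label{eq:R}
x\theta'(x)\to\alpha\in(0,\infty],\qquad \limsup_{x\to\infty}\frac{x\theta'(x)}{\theta(x)}<\frac12,\qquad \theta''(x)=O(\theta'(x)/x).
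\end{equation}
We assume that, for some primitive $A$ of $e^{-\theta}$ and with $x=\log n$,
\begin{equation}\label{eq:W}
a_n=A(x)+O\big(\omega(x)e^{-\theta(x)}\big),\qquad \sum_{i>n}p_i^2\le \frac1n\,e^{-2\theta(x)+O(\omega(x))}.
\end{equation}
The tolerance $\omega$ is chosen in one of two ways.
\begin{itemize}
\item \emph{Coarse setting:} $\omega=\theta$.
\item \emph{Fine setting:} $\omega=\theta/(\log\theta)^2$, and $\theta$ has a third derivative with $\theta'''(x)=O(\theta'(x)/x^2)$.
\end{itemize}
Assumption \eqref{eq:PS} implies the coarse setting with $\theta(x)=\alpha\log x-\log L(x)$. For regular weights, $\sum_{i>n}p_i^2$ is of order $n^{-1}e^{-2\theta(x)}$. The fine setting asks that this order not be exceeded by much.

\paragraph{The centering.} Define functions $\gamma\sim\theta$, $d\sim1$ and $\kappa$ by
\[
\gamma(1-e^{-\theta})+\log\gamma+1=\theta,\qquad d=1-e^{-\theta}+\frac1\gamma,\qquad \kappa=\frac{\gamma\theta'}{d}.
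\]
For a fixed large $x_0$, set
\begin{equation}\label{eq:H}
H(x)=\int_{x_0}^x\frac{\dd y}{\gamma(y)}-\fc\int_{x_0}^x\frac{\kappa(y)^{2/3}}{d(y)\gamma(y)^2}\dd y+\frac76\log\theta(x)+\int_{x_0}^x\frac{\dd y}{2y\theta(y)}.
\end{equation}
Suppose $\alpha<\infty$ and $x=\log n$. The first integral carries the whole expansion of \cite{PS2}. The second term is equivalent to $-3\fc\,\alpha^{-2/3}(\log n)^{1/3}(\log\log n)^{-4/3}$. The last two together are equivalent to $(\frac76+\frac1{2\alpha})\log\log\log n$.

\begin{theorem}\label{thm:coarse}
In the coarse setting, almost surely, $\hgt(\T_n)=H(\log n)+O(\log\theta(\log n))$. In particular, under \eqref{eq:PS}, almost surely,
\[
\hgt(\T_n)=H(\log n)+O(\log\log\log n).
\]
\end{theorem}

This error cannot be reduced. In Section~\ref{sec:sharp} we give two sequences satisfying \eqref{eq:PS} with $\alpha=1$ and $L(x)=1$ for large $x$, whose heights differ by $2\log\log\log n+O(1)$.

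\begin{theorem}\label{thm:fine}
In the fine setting, there is a finite random variable $Z$ such that
\begin{equation}\label{eq:tau}
k-H(\log\tau_k)\xrightarrow[k\to\infty]{}Z\quad\text{in probability},
\end{equation}
and, almost surely, this sequence has limit inferior $Z$ and limit superior $Z+1/\alpha$. Consequently:
\begin{enumerate}
\item[(i)] for every $\varepsilon>0$, with probability tending to $1$,
\[
\lfloor H(\log n)+Z-\varepsilon\rfloor\le\hgt(\T_n)\le\lfloor H(\log n)+Z+\varepsilon\rfloor;
\]
\item[(ii)] almost surely, $\hgt(\T_n)-H(\log n)$ has limit inferior $Z-1$ and limit superior $Z+1/\alpha$.
\end{enumerate}
Moreover, $\P(Z>z)>0$ for every $z$, so $Z$ is not deterministic.
\end{theorem}

\paragraph{Examples.} The fine setting holds for the three examples that follow Theorem 1.1 in \cite{PS2}. They have the form $w_n=\psi(\log n)/n$, and, up to an additive constant, one may take $A(x)=\log(C+\int^x\psi)$ with a suitable $C$. For $w_n=1/n$ we can take $\theta(x)=\log x$, and then, almost surely,
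\[
\hgt(\T_n)=\int_{x_0}^{\log n}\Big(\frac1{\gamma(y)}-\frac{\fc}{y^{2/3}\gamma(y)^{4/3}d(y)^{5/3}}\Big)\dd y+\frac53\log\log\log n+O(1).
\]
The fine setting also holds for $\psi(x)=e^{-\lambda x^\beta}$ with $\lambda>0$ and $0<\beta<1/2$. Here $\alpha=\infty$, so the convergence \eqref{eq:tau} is almost sure.

\subsection{Quickly converging variance}

For faster decay of the weights, \cite[Theorem 1.4]{PS2} gives the first order of the height. Under a pointwise assumption on the weights we can again reach constant order.

\begin{theorem}\label{thm:quick}
Assume that $w_n=n^{-1}\exp(-\lambda(\log n)^\beta+O(\log\log n))$, with $\lambda>0$ and $\beta>1/2$. In place of \eqref{eq:H}, let
\[
H(x)=\frac{x^{1-\beta}}{\lambda(1-\beta)}+\frac\beta2\log x,\qquad H(x)=\frac{\log x}{\log(1+\lambda)},\qquad H(x)=\frac{\log\log x}{\log\beta}
\]
for $\beta<1$, $\beta=1$ and $\beta>1$ respectively. Then $k-H(\log\tau_k)$ converges almost surely to a finite limit $Z$. Hence $\hgt(\T_n)=\lfloor H(\log n)+Z+o(1)\rfloor$ almost surely.
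\end{theorem}

For $w_n=n^{-\alpha}$ with $\alpha>1$, this reads $\hgt(\T_n)=\lfloor\log\log n/\log\alpha+Z+o(1)\rfloor$.

\begin{remark}
We do not compute the centering for the exponent $\beta=1/2$, nor when $\theta(x)=o(\log x)$. In those cases our only result is Theorem~\ref{thm:tight}.
\end{remark}

\subsection{Link with branching random walks and earlier methods}

The analogy with a branching random walk of decreasing variance is explained in \cite[Section 1.4]{PS2}. For such processes, a correction of order $t^{1/3}$ was discovered by Fang and Zeitouni \cite{FZ}. Its Airy coefficient was found by Mallein \cite{M} and by Maillard and Zeitouni \cite{MZ}. The second term of \eqref{eq:H} is of this nature. The gap $1/\alpha$ in Theorem~\ref{thm:fine} is a counterpart of the almost sure fluctuations found by Hu and Shi \cite{HS}. These results do not apply directly to WRTs, whose subtrees are dependent.

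We take three ideas from \cite{PS1,PS2}: merging the first vertices, imposing a barrier on ancestral lines, and tilting to a Poisson walk in a linear potential. The resulting expectation is only bounded roughly in \cite{PS2}. We evaluate it using sub- and supersolutions of the form Airy function times polynomial, a device used by Elvey Price, Fang and Wallner \cite{EFW} for counting recurrences. To handle the dependence, we compare the WRT with a Poisson branching process (Lemma~\ref{lem:comp}). This comparison is in the spirit of Janson's inequality \cite{J}, and its third part is Lyons' capacity bound \cite{L}. Tightness comes from propagating a steepness estimate along a recursion, an idea of Bramson and Zeitouni \cite{BZ}; see also \cite{F}.

\subsection{Organization of the paper}

Section~\ref{sec:comp} contains the comparison lemma and Section~\ref{sec:tight} the proof of Theorem~\ref{thm:tight}. Sections~\ref{sec:upper} and~\ref{sec:lower} give upper and lower bounds in the settings of Section~\ref{sec:main}. The remaining theorems are proved in Section~\ref{sec:appl}. The appendix contains the deterministic estimates.

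\section{Definitions and a comparison lemma}\label{sec:comp}

A \emph{chain} of length $k$ is an increasing sequence of labels $\pi=(j_0,\dots,j_k)$. It is \emph{open} if each $\ttu_{j_r}$ is a child of $\ttu_{j_{r-1}}$. With $q_j=w_j/W_{j-1}$, this has probability
\begin{equation}\label{eq:chain}
P(\pi)=\prod_{r=1}^k\frac{w_{j_{r-1}}}{W_{j_r-1}}=\frac{w_{j_0}\,q_{j_1}\cdots q_{j_{k-1}}}{W_{j_k-1}}.
\end{equation}
If $\pi'$ extends $\pi$, written $\pi'\succeq\pi$, we let $P(\pi'|\pi)$ be the product over the added edges. We write $\pi l$ for $\pi$ followed by the label $l$.

Let $\Gamma$ be a finite set of chains of positive length starting at $j$. For chains $\pi$ starting at $j$, define by backward recursion
\[
\Lambda(\pi)=\sum_lP(\pi l|\pi)\,v(\pi l),\qquad v(\pi)=\begin{cases}1&\text{if }\pi\in\Gamma,\\1-e^{-\Lambda(\pi)}&\text{otherwise,}\end{cases}
\]
with $v(\pi)=0$ when no element of $\Gamma$ extends $\pi$. Let also $m(\pi)=\sum_{\pi'\in\Gamma,\,\pi'\succeq\pi}P(\pi'|\pi)$.

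\begin{lemma}\label{lem:comp}
Let $\mathcal O$ be the event that some chain of $\Gamma$ is open.
\begin{enumerate}
\item[(i)] If $N\ge j$ and $j_1>N$ for all chains of $\Gamma$, then $\P(\mathcal O^c\mid\T_N)\le e^{-\Lambda(j)}$.
\item[(ii)] Let $S_n$ be the fraction of $W_n$ carried by $\ttu_j$ and its descendants. Then $\P(\mathcal O,\ \sup_{n\ge j}S_n\le\frac12)\le2v(j)$.
\item[(iii)] We have $\Lambda(j)\ge m(j)^2\big/\sum_{\pi\ne(j)}P(\pi)m(\pi)^2$, with the convention $0/0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ range over the chains starting at $j$ that are open in $\T_n$. Set $X_n=\infty$ if one of them is in $\Gamma$, and otherwise
\[
X_n=\sum_\pi\sum_{l>n}P(\pi l|\pi)v(\pi l).
\]
For large $n$, $e^{-X_n}$ is the indicator of $\mathcal O^c$. On $\{X_n<\infty\}$, write $r_\pi=P(\pi(n+1)|\pi)$, $v_\pi=v(\pi(n+1))$ and $x=\sum r_\pi v_\pi$. Then $e^{-X_{n+1}}=e^{-X_n+x}(1-v_\pi)$ if $\ttu_{n+1}$ is attached to the end of $\pi$, which has probability $r_\pi$. If this happens for no $\pi$, then $e^{-X_{n+1}}=e^{-X_n+x}$.

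Since $e^x(1-x)\le1$, the process $e^{-X_n}$ is a supermartingale. As $X_N=\Lambda(j)$, this gives (i).

If $S_n=\sum r_\pi\le1/2$, then $\sum r_\pi v_\pi^2\ge2x^2$ by Cauchy--Schwarz. Hence
\[
\E[e^{-2X_{n+1}}\mid\T_n]=e^{-2X_n+2x}\Big(1-2x+\sum r_\pi v_\pi^2\Big)\ge e^{-2X_n+2x}(1-2x+2x^2)\ge e^{-2X_n}.
\]
So $e^{-2X_n}$, stopped when $S_n$ first exceeds $1/2$, is a submartingale. It is bounded by $1$, starts from $(1-v(j))^2$, and eventually vanishes on the event in (ii). This proves (ii).

For (iii), let $E(\pi)=\sum_{\pi'\succeq\pi}P(\pi'|\pi)m(\pi')^2$. We show $v\ge m^2/E$ by backward induction. This is clear on $\Gamma$. If $\pi\notin\Gamma$, then $m(\pi)=\sum_lP(\pi l|\pi)m(\pi l)$, and Cauchy--Schwarz gives
\[
\Lambda(\pi)\ge\frac{m(\pi)^2}{E(\pi)-m(\pi)^2}.
\]
Thus $v(\pi)\ge\Lambda(\pi)/(1+\Lambda(\pi))\ge m(\pi)^2/E(\pi)$. The last display for $\pi=(j)$ is (iii).
\end{proof}

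\section{Tightness of the height}\label{sec:tight}

\subsection{A steepness estimate}

Fix $n$ and let $\phi(x)=1-e^{-x}$. For $j\le n$ and $k\ge1$, define
\[
v_j(0)=1,\qquad F_j(k)=W_j\sum_{l=j+1}^n\frac{v_l(k-1)}{W_{l-1}},\qquad v_j(k)=\phi(p_jF_j(k)).
\]
By induction these quantities are non-increasing in $k$, and they vanish for $k>n$. Moreover,
\begin{equation}\label{eq:KPP}
F_{j-1}(k)=(1-p_j)F_j(k)+v_j(k-1).
\end{equation}
Choose $\lambda\in[\frac12,1)$ with $4(\lambda^{-1}-1)^2\le\eta$, and set
\[
\beta_j=72\sum_{l>j}p_l^2(W_{l-1}/W_j)^\eta,\qquad \Psi_j(x)=\lambda x+\beta_jx^2.
\]
By assumption $\beta_j\to0$. Since $W_j/W_{j-1}\ge e^{p_j}$, we also have $\beta_{j-1}\ge(1+\eta p_j)\beta_j+72p_j^2$.

\begin{lemma}\label{lem:steep}
If $p_l\le1/2$ for all $l>N$, then $F_j(k+1)\le\Psi_j(F_j(k))$ for $N\le j\le n$ and $k\ge1$.
\end{lemma}

\begin{proof}
The claim is trivial for $j=n$. Assume it for some $j>N$, and write $p=p_j$, $x=F_j(k)$, $x'=F_{j-1}(k)$. If $\beta_{j-1}x'\ge1$, monotonicity in $k$ gives the claim for $j-1$. So assume $\beta_{j-1}x'<1$.

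Let $y$ solve $\min(y,\Psi_j(y))=x$, so that $x\le y\le x/\lambda$, and put $\bar x=(1-p)x+py$. If $k\ge2$, the induction hypothesis gives $F_j(k-1)\ge y$. Hence $v_j(k-1)\ge\phi(py)$ for every $k\ge1$, and \eqref{eq:KPP} yields
\[
x'\ge\bar x-p^2y^2/2,\qquad x\le2x',\qquad \bar x\le y\le4x'.
\]
Using \eqref{eq:KPP} again, together with $\phi(px)\le px\le p\Psi_j(y)$,
\[
F_{j-1}(k+1)\le(1-p)\Psi_j(x)+p\Psi_j(y)=\Psi_j(\bar x)+\beta_jp(1-p)(y-x)^2.
\]
Here $(y-x)^2\le\eta x'^2$. Since $\Psi_j'\le9$ on $[0,4x']$, we have $\Psi_j(\bar x)\le\Psi_j(x')+72p^2x'^2$. The right-hand side is therefore at most $\Psi_{j-1}(x')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

For $N<n$, let $h$ be the maximal length of an open chain with $j_0\le N<j_1$ and all labels at most $n$. Then $h\le\hgt(\T_n)\le h+N$. Merging $\ttu_1,\dots,\ttu_N$ gives a WRT whose root has weight $W_N$. Lemma~\ref{lem:comp}(i), applied in that tree, shows that
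\begin{equation}\label{eq:hlow}
\P(h<k)\le e^{-F_N(k)}.
\end{equation}

For the other direction, let $(S^l_m)_{m\ge l}$ be the weight fraction of the subtree of $\ttu_l$. It is a martingale started at $p_l$, and its $m$-th increment has variance at most $p_m^2p_l$. By Doob's inequality,
\[
\P\Big(\sup_mS_m^l>\tfrac12\Big)\le4p_l\Big(p_l+\sum_{m>l}p_m^2\Big).
\]
The subtree of $\ttu_l$ is independent of its parent, whose label is at most $N$ with probability $W_N/W_{l-1}$. Also $\sum_{l>N}p_lW_N/W_{l-1}\le1$, by telescoping. A union bound over $l$ and Lemma~\ref{lem:comp}(ii) give
\begin{equation}\label{eq:hup}
\P(h\ge k)\le2F_N(k)+8\sum_{m>N}p_m^2.
\end{equation}

Given $M>1$, choose $N$, independently of $n$, such that $\beta_NM\le(1-\lambda)/2$ and $8\sum_{m>N}p_m^2\le1/M$. In particular $p_l\le1/2$ for $l>N$. Let $k_0$ be the first $k\ge1$ with $F_N(k)\le M$. By \eqref{eq:hlow}, $\P(h<k_0-1)\le e^{-M}$. By Lemma~\ref{lem:steep}, $F_N(k_0+r)\le M(\frac{1+\lambda}2)^r$. So \eqref{eq:hup} gives $\P(h\ge k_0+r)\le2/M$ for some $r$ depending only on $M$ and $\lambda$.

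Thus, with probability at least $1-3/M$, $\hgt(\T_n)$ lies in a deterministic interval whose length does not depend on $n$. For $M>6$ this interval contains $m_n$. \qed

\section{Upper bound for the height}\label{sec:upper}

In this section and the next, we work in either setting of Section~\ref{sec:main}.

\subsection{Strategy and notation}

We represent the label $l$ by an interval of length $q_l$. By \eqref{eq:chain}, the expected number of open chains respecting a barrier then becomes the volume of a polytope. The function $H$ is chosen so that the expected number of vertices at the barrier in generation $t$ is about $1/t$. Moving the barrier slightly makes these numbers summable.

Let $\bar a_n=\sum_{j=2}^nq_j$ and $I_l=(\bar a_{l-1},\bar a_l]$. The sequences $a_n$, $\bar a_n$ and $\log W_n$ differ by constants, up to $O(\sum_{i>n}p_i^2)=O(n^{-1+o(1)})$. We change the constant in $A$ so that \eqref{eq:W} holds with $\bar a_n,q_i$ in place of $a_n,p_i$. Note that $W_n\asymp e^{\bar a_n}$. By \eqref{eq:R}, $\theta\theta'\to0$, so replacing $x$ by $x+O(\theta(x))$ changes $\theta$ and $\omega$ by $o(1)$.

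Let $\Omega=\log\theta$ in the coarse setting and $\Omega=-1/\log\theta$ in the fine one, so that $\Omega'=\omega\theta'/\theta^2$. For $\sigma\ge0$, let $H_\sigma=H+\sigma\Omega$. For large real $t$, define
\[
\ell(t)=H_\sigma^{-1}(t),\quad b(t)=A(\ell(t)),\quad G(t)=\ell(t)-b(t),\quad \Theta(t)=\theta(\ell(t)),\quad \omega_t=\omega(\ell(t)).
\]
We take $\sigma=0$ unless stated otherwise. We check in Section~\ref{app:barrier} that, for large $t$, $b$ is concave, $\Theta(t)/t$ is decreasing, and
\begin{equation}\label{eq:facts}
\ell'=\Theta+O(\log\Theta),\qquad G'=\Theta+O(\log\Theta),\qquad \Theta'\to0,\qquad \frac{\log t}{\Theta(t)}\to\frac1\alpha.
\end{equation}
Assumption \eqref{eq:W} then gives, with $x=\log n$,
\begin{equation}\label{eq:conv}
\bar a_n=A\big(x+O(\omega(x))\big)=b\big(H_\sigma(x)+O(\omega(x)/\theta(x))\big).
\end{equation}

Given a constant $M$, call a label $l$ \emph{good} if $q_l\ge l^{-1}\exp(-\theta(\log l)-M\omega(\log l))$. Let $B(n)$ be the set of the first $n$ good labels after $n$.

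\begin{lemma}\label{lem:labels}
We can fix $M$ such that, for large $n$, we have $B(n)\subset(n,ne^{M\omega(\log n)}]$ and
\[
\sum_{l=2}^n\frac1{W_{l-1}}\asymp\frac n{W_n}\asymp\sum_{l\in B(n)}\frac1{W_{l-1}}.
\]
\end{lemma}

\begin{proof}
Evaluate $\theta$ and $\omega$ at $\log n$, and let $J$ be the set of labels in $(ne^{M\omega/2},ne^{M\omega}]$. For $M$ large, \eqref{eq:W} gives $\sum_Jq_l\ge e^{-\theta}$ and $\sum_Jq_l^2\le e^{-2\theta}/(4n)$. The labels that are not good contribute at most $e^{-\theta}/2$ to the first sum. By Cauchy--Schwarz, $J$ contains at least $n$ good labels.

Since $A'\to0$ and $\omega e^{-\theta}\to0$, we have $W_n/W_l\le C\sqrt{n/l}$ for $l\le n$, and $W_l\asymp W_n$ on $B(n)$. The two estimates follow.
\end{proof}

\subsection{Volume estimates}

Let $s$ be a large real number, $t\in s+\N$, $y_0\ge1$ an integer, and $a\ge b(t)$. Let $\V_{y_0}(s,t;a)$ be the Lebesgue measure of
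\[
\{b(s)<z_{s-y_0+1}<\dots<z_{t-1}\le a:\ z_r>b(r)\text{ for all }r\ge s\},
\]
where the indices run through $s+\mathbb Z$. The value is $1$ if there is no variable. We write $\V=\V_1$.

Consider increasing labels $l_{s-y_0+1},\dots,l_{t-1}$ with $\bar a_{l_r-1}\ge b(r\vee s)$ for all $r$ and $\bar a_{l_{t-1}}\le a$. The boxes $\prod_rI_{l_r}$ are disjoint subsets of the above set. Summing over all such sequences therefore gives
\begin{equation}\label{eq:box}
\sum\prod_rq_{l_r}\le\V_{y_0}(s,t;a).
\end{equation}
The following estimates are proved in the appendix.

\begin{proposition}\label{prop:vol}
For $s$ large enough (depending on $\sigma$), $t\in s+\N$ and $x\ge0$, the following hold.
\begin{enumerate}
\item[(a)] For $\sigma\ge0$ and $y_0\ge1$,
\[
e^{G(t)}\V_{y_0}(s,t;b(t+x))\le C_{s,\sigma}\,2^{-y_0}\,t^{-1}e^{2x+(C_1-\sigma)\omega_t},
\]
where $C_1$ does not depend on $\sigma$.
\item[(b)] For $\sigma=0$, $\ e^{G(t)-G(s)}\V(s,t;b(t+x))\le e^{2x+C\omega_t}\big(t^{-1}+(t-s+1)^{-3/2}\big)$.
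\item[(c)] For $\sigma=0$ and $t\ge2s$, $\ e^{G(t)-G(s)}\V(s,t;b(t))\ge t^{-1}e^{-C\omega_t}$.
\end{enumerate}
\end{proposition}

\subsection{First moment bounds}

The \emph{advance} of the label $n$ is $\adv(n)=\hgt(\ttu_n)-H(\log n)$. Let $Z^*=\limsup_n\adv(n)$.

\begin{proposition}\label{prop:upper}
\begin{enumerate}
\item[(i)] For $\sigma$ large enough, $\limsup_n(\hgt(\ttu_n)-H_\sigma(\log n))<\infty$ almost surely.
\item[(ii)] In the fine setting, if $\alpha<\infty$, $z\in\mathbb R$ and $0\le x<1/\alpha$, then
\[
\P\big(Z^*<z,\ k-H(\log\tau_k)\ge z-x\big)\xrightarrow[k\to\infty]{}0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix a large $s$, and $N$ with $\bar a_N\ge b(s)$. In a chain with $j_0\le N<j_1$, give $j_i$ the time $r=s-y_0+i$. Say that $j_i$ violates the barrier if $r\ge s$ and $\bar a_{j_i-1}<b(r)$. This can only happen for $r>s$.

By \eqref{eq:chain} and \eqref{eq:box}, the expected number of open chains whose first violation is their last label, with time $t$, is at most
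\[
W_N\,\V_{y_0}(s,t;b(t))\sum_{l:\,\bar a_{l-1}<b(t)}\frac1{W_{l-1}}.
\]
By \eqref{eq:conv} and Lemma~\ref{lem:labels}, the last sum is at most $e^{G(t)+C\omega_t}$, with $C$ independent of $\sigma$. For $\sigma\ge C+C_1+1$, Proposition~\ref{prop:vol}(a) bounds the display by $C_{s,\sigma}W_N2^{-y_0}e^{-\omega_t}/t$. This is summable in $t$, because $\omega_t\ge c\sqrt{\log t}$, and the sum tends to $0$ as $y_0\to\infty$.

So almost surely, for some $y_0$, no open chain contains a violation. Every $\ttu_n$ with $n>N$ ends such a chain, started from its last ancestor in $\T_N$. By \eqref{eq:conv}, $\hgt(\ttu_n)\le N+y_0+H_\sigma(\log n)+O(1)$.

(ii) Fix a large $s\in\mathbb Z-z$. Let $\mathcal E_N$ be the event that $\bar a_{n-1}\ge b((\hgt(\ttu_n)-z)\vee s)$ for all $n>N$. In the fine setting the last error in \eqref{eq:conv} is $o(1)$, so $\{Z^*<z\}\subset\bigcup_N\mathcal E_N$. These events increase with $N$, so it is enough to work on one of them.

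Let $t=k-z$. On $\mathcal E_N$, for $k>N$, the event considered provides an open chain that respects the barrier. It starts in $\T_N$, at some height $k_0\le N$, and ends at a label at most $e^{\ell(t+x)}$. Its label $j_1$ has time $s'=k_0+1-z$. For each $k_0$, apply \eqref{eq:box} and Proposition~\ref{prop:vol}(a), using $\V_{s-s'+1}(s,t;b(t+x+1))$ if $s'\le s$ and $\V(s',t;b(t+x+1))$ otherwise. The expected number of such chains is at most
\[
C_N\,t^{-1}e^{G(t+x)-G(t)+C\omega_t}=t^{\alpha x-1+o(1)},
\]
by \eqref{eq:facts}. This tends to $0$.
\end{proof}

\section{Lower bound for the height}\label{sec:lower}

\subsection{Strategy}

We show that a single good vertex passes its advance on to its descendants, with a small loss and with very high probability. For a large integer $i$, let
\[
R_i=\max\{\adv(j):\ j\text{ good},\ i-1<H(\log j)\le i\},\qquad \eta_i=\omega_i/\Theta(i),
\]
with $\max\emptyset=-\infty$. The loss will be $O(\eta_i)$ each time $\Theta$ is multiplied by a constant. These losses are summable in the fine setting, which is what produces the limit $Z$.

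\subsection{Moment estimates}

Let $j$ be a good label and $i=\lceil H(\log j)\rceil$. Let $\delta\ge0$ stay in a bounded set, and put $s=H(\log j)+1+\delta$. Let $K\ge3i$ be an integer with $\Theta(K)\le50\Theta(i)$. Let $\I$ be either the whole set $(s+\N)\cap[K,2K]$ or a single one of its elements, and let $\Sigma=\sum_{t\in\I}1/t$.

Put $n_t=\lceil e^{\ell(t)+M'\omega_t}\rceil$, where the constant $M'$ is so large that
\[
A(\ell(t)+1)\le\bar a_{n_t}\le b(t+C).
\]
Let $\Gamma$ be the set of chains $(j,l_s,l_{s+1},\dots,l_t)$ with $t\in\I$ such that
\[
\bar a_{l_r-1}\ge b(r)\ \text{ for all }r,\qquad l_{t-1}\le n_t,\qquad l_t\in B(n_t).
\]

\begin{lemma}\label{lem:moments}
For $i$ large, $\Lambda(j)\ge\Sigma\,e^{\delta\Theta(i)-C\omega_i}$, where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_i$, and note that $\omega_r\le C\omega$ for $r\le 3K$. Let $D=w_je^{G(s)}$. Since $j$ is good, $w_j\ge\exp(-G(H(\log j))-\Theta(i)-C\omega)$. So \eqref{eq:facts} gives
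\begin{equation}\label{eq:D}
D\ge e^{\delta\Theta(i)-C\omega}.
\end{equation}
By Lemma~\ref{lem:labels}, $\sum_{l\in B(n_t)}1/W_{l-1}=e^{G(t)+O(\omega)}$.

\emph{First moment.} By \eqref{eq:W}, every interval $I_l$ that meets $(b(s),\infty)$ has length at most $\bar q=e^{-\ell(s)/3}$. Apply the translation $z_r\mapsto z_r+(r-s+1)\bar q$ to the set defining $\V(s,t;b(t))$. The new coordinates lie in distinct intervals $I_{l_r}$, and $\bar a_{l_r-1}\ge b(r)$.

The last coordinate is at most $b(t)+t\bar q$. Since $\log t+\Theta(t)=O(\Theta(i))=o(\ell(s))$, this is at most $A(\ell(t)+1)\le\bar a_{n_t}$. Hence the sum of $q_{l_s}\cdots q_{l_{t-1}}$ over admissible labels is at least $\V(s,t;b(t))$. Proposition~\ref{prop:vol}(c) yields
\begin{equation}\label{eq:first}
m(j)\ge D\Sigma e^{-C\omega}.
\end{equation}

\emph{Second moment.} Write $m(\pi)=\mathbf 1_{\pi\in\Gamma}+m^+(\pi)$, so that
\[
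\sum_{\pi\neq(j)}P(\pi)m(\pi)^2\le2m(j)+2\sum_{\pi\neq(j)}P(\pi)m^+(\pi)^2.
\]
Let $\pi=(j,l_s,\dots,l_r)$ respect the barrier. By \eqref{eq:box} and Proposition~\ref{prop:vol}(b), used with starting time $r+1$,
\[
m^+(\pi)\le w_{l_r}e^{G(r+1)+C\omega}\psi_r,\qquad\text{where }\psi_r=\Sigma+\sum_{t\in\I,\,t>r}(t-r)^{-3/2}.
\]
Next, $P(\pi)w_{l_r}^2=w_jq_{l_s}\cdots q_{l_{r-1}}\cdot q_{l_r}^2W_{l_r-1}$. For fixed $r$, we sum this over $\pi$ according to the integer $x\ge0$ such that $b(r+x)\le\bar a_{l_r-1}<b(r+x+1)$. Using \eqref{eq:W} and Proposition~\ref{prop:vol}(b),
\begin{align*}
\sum_\pi P(\pi)w_{l_r}^2&\le w_j\sum_{x\ge0}\V(s,r;b(r+x+1))\,e^{b(r+x+1)-\ell(r+x)-2\Theta(r+x)+C\omega_{r+x}}\\
&\le De^{-2G(r)-2\Theta(r)+C\omega}\big(r^{-1}+(r-s+1)^{-3/2}\big).
\end{align*}
The sum over $x$ is dominated by a geometric series, because $\ell'\to\infty$ while the derivatives of $b$ and $\omega_t$ tend to $0$. As $G(r+1)-G(r)=\Theta(r)+o(\omega)$, we obtain
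\[
\sum_{\pi\ne(j)}P(\pi)m^+(\pi)^2\le De^{C\omega}\sum_{s\le r<\max\I}\big(r^{-1}+(r-s+1)^{-3/2}\big)\psi_r^2.
\]
The last sum is at most $C\Sigma\log K$. Indeed, for the whole window we have $\Sigma\asymp1$ and $\psi_r\le C$. For $\I=\{t\}$, we have $\psi_r\le C/t$ when $r\le3t/4$. When $r>3t/4$, the bracket is at most $C/t$, and $\sum_r\psi_r^2\le C$.

Finally, $\log K\le C\Theta(i)\le e^\omega$. So Lemma~\ref{lem:comp}(iii) and \eqref{eq:first} give $\Lambda(j)\ge D\Sigma e^{-C\omega}$, and we conclude with \eqref{eq:D}.
\end{proof}

\subsection{Propagation of the advance}

\begin{proposition}\label{prop:lower}
There is a constant $C_2$ such that, almost surely, for all large $i$ with $R_i>-\infty$:
\begin{enumerate}
\item[(i)] for every integer $K\ge3i$ with $\Theta(K)\le50\Theta(i)$, we have $\max_{K\le i'\le3K}R_{i'}\ge R_i-C_2\eta_i$;
\item[(ii)] for every integer $k$ with $4i\le k-R_i\le30i$, we have
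\[
k-H(\log\tau_k)\ge R_i-\frac{\log i}{\Theta(i)}-C_2\eta_i.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Condition on $\T_N$, where $N=\lfloor e^{\ell(i)}\rfloor$, and let $j$ achieve $R_i$. For (i), take the whole window $\I$ and $\delta=C'\eta_i$. For (ii), take $\delta=\log i/\Theta(i)+C'\eta_i$ and $\I=\{k-R_i+\delta\}$, so that the chains of $\Gamma$ end at height $k$.

If the constant $C'$ is large, then $l_s>N$ on $\Gamma$ by \eqref{eq:conv}, and $\Lambda(j)\ge e^{\omega_i}$ by Lemma~\ref{lem:moments}. By Lemma~\ref{lem:comp}(i), a chain of $\Gamma$ is open, except with conditional probability at most $\exp(-e^{\omega_i})$. Its last vertex is good, has height $\hgt(\ttu_j)+t-s+1$, and satisfies $t\le H(\log l_t)\le t+C\eta_i$. Its advance is therefore at least $R_i-\delta-C\eta_i$, as required.

For each $i$ there are at most $e^{C\Theta(i)}$ values of $K$ and $k$. Since $e^{\omega_i}\ge\Theta(i)^2$ and $\Theta(i)\ge c\log i$, the conditional probability of any failure at index $i$ is at most $i^{-2}$ for large $i$. The Borel--Cantelli lemma concludes the proof.
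\end{proof}

\begin{lemma}\label{lem:good}
In the fine setting, $\limsup_iR_i=Z^*$ almost surely.
\end{lemma}

\begin{proof}
Fix a rational $z$ and let $N_k=\lfloor e^{\ell(k-z)}\rfloor$ for large $k$. Let $Y_k(n)$ be the total weight at height $k-1$ in $\T_n$. Given $\T_{n-1}$, the vertex $\ttu_n$ has height $k$ with probability $Y_k(n-1)/W_{n-1}$. Since $Y_k$ is non-decreasing, Lemma~\ref{lem:labels} gives
\[
\sum_k\sum_{n=2}^{N_k}\frac{Y_k(n-1)}{W_{n-1}}\le C\sum_k\sum_{l\in B(N_k)}\frac{Y_k(l-1)}{W_{l-1}}.
\]
If $Z^*>z$, then $n\le N_{\hgt(\ttu_n)}$ for infinitely many $n$. By L\'evy's conditional Borel--Cantelli lemma, the left-hand side is then almost surely infinite. So is the right-hand side, and the same lemma gives infinitely many $l$ with $l\in B(N_{\hgt(\ttu_l)})$. These labels are good and have advance at least $z-o(1)$. The reverse inequality is obvious.
\end{proof}

\section{Proofs in the different regimes}\label{sec:appl}

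\subsection{Proofs of Theorems~\ref{thm:coarse} and~\ref{thm:fine}}

Start from a large $i_0$ with $R_{i_0}>-\infty$. Given $i_m$, apply Proposition~\ref{prop:lower}(i) with the smallest integer $K$ such that $\Theta(K)\ge4\Theta(i_m)$. Since $\Theta(t)/t$ decreases, $K\ge4i_m$, and we obtain $i_{m+1}\in[K,3K]$ with
\[
4\Theta(i_m)\le\Theta(i_{m+1})\le15\Theta(i_m),\qquad R_{i_{m+1}}\ge R_{i_m}-C_2\eta_{i_m}.
\]
Any integer $K\ge3i_0$ lies in some $[3i_m,3i_{m+1})$, and then $\Theta(K)\le45\Theta(i_m)$. One more application gives
\begin{equation}\label{eq:iter}
\max_{K\le i\le3K}R_i\ge R_{i_0}-C_2\sum_{m:\,3i_m\le K}\eta_{i_m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
The upper bound is Proposition~\ref{prop:upper}(i). Here $\eta_i=1$, so the sum in \eqref{eq:iter} is $O(\log\Theta(K))$. For large $k$, taking $K=\lceil k/20\rceil$ and using the upper bound, we find $i\in[K,3K]$ with $|R_i|=O(\log\Theta(k))$. Proposition~\ref{prop:lower}(ii) then gives $k-H(\log\tau_k)\ge-O(\log\Theta(k))$. Apply this to $k=\hgt(\T_n)+1$, for which $\tau_k>n$ and $\Theta(k)=O(\theta(\log n))$.
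\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Since $\Omega$ is bounded, $Z^*<\infty$ by Proposition~\ref{prop:upper}(i). The sum in \eqref{eq:iter} is now at most
\[
\sum_{m\ge0}(\log\Theta(i_0)+m\log4)^{-2},
\]
which tends to $0$ as $i_0\to\infty$. Hence $Z^*>-\infty$. By Lemma~\ref{lem:good}, $\max_{K\le i\le3K}R_i\to Z^*$ almost surely as $K\to\infty$.

Set $Z=Z^*-1/\alpha$. Taking $K=\lceil k/20\rceil$ again, Proposition~\ref{prop:lower}(ii) and \eqref{eq:facts} give
\[
\liminf_k\,(k-H(\log\tau_k))\ge Z\quad\text{almost surely}.
\]
The limit superior equals $Z^*$, because $\tau_k$ has the largest advance among the labels of height $k$. If $\alpha=\infty$, this proves almost sure convergence.

If $\alpha<\infty$, apply Proposition~\ref{prop:upper}(ii) with $x=1/\alpha-\varepsilon$ and finitely many $z\in\varepsilon\mathbb Z$. As $Z^*$ is finite, we get $\P(k-H(\log\tau_k)\ge Z+2\varepsilon)\to0$. This proves \eqref{eq:tau}. Passing to an almost surely convergent subsequence shows that the limit inferior is exactly $Z$.

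Statement (i) follows from \eqref{eq:tau}, applied simultaneously to the integers $k$ within a bounded distance of $H(\log n)$. For (ii), note that on $\tau_k\le n<\tau_{k+1}$ the quantity $\hgt(\T_n)-H(\log n)$ decreases from $k-H(\log\tau_k)$ to $k-H(\log\tau_{k+1})+o(1)$.

Finally, let $j$ be a large good label and $i_0=\lceil H(\log j)\rceil$. With positive probability, all the vertices of positive weight in $\T_j$ lie on one path. There are at least $\sqrt j$ of them by Lemma~\ref{lem:labels}, so then $R_{i_0}\ge\sqrt j/2$. Given $\T_j$, the proof of Proposition~\ref{prop:lower} shows that no failure occurs at any index $i\ge i_0$, with probability at least $1/2$. In that case \eqref{eq:iter} gives $Z^*\ge\sqrt j/2-1$.
\end{proof}

\subsection{Optimality of Theorem~\ref{thm:coarse}}\label{sec:sharp}

Let $H$ correspond to $\theta(x)=\log x$. The weights $w_n=\log(1+1/n)$ satisfy \eqref{eq:PS} with $\alpha=1$ and $L(x)=1$ for large $x$. They are in the fine setting, so their height is $H(\log n)+O(1)$.

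Now let $n_i=\lfloor i\log^2i\rfloor$. Put $w_1=\log n_3$ and $w_{n_i}=\log(n_i/n_{i-1})$ for $i\ge4$, and let all other weights be zero. Then $W_{n_i}=\log n_i$ and $p_{n_i}\sim1/(i\log i)$. So \eqref{eq:PS} holds again, with $\alpha=1$ and $L(x)=1$ for large $x$.

Deleting the vertices of weight zero changes the height by at most one. After relabelling, it leaves a WRT in the fine setting, with $\tilde A(x)=\log(x+2\log x)$ up to a constant, and
\[
\tilde\theta(x)=\log x+\frac{2\log x-2}x+O\Big(\frac{\log^2x}{x^2}\Big).
\]
Substituting in \eqref{eq:H} gives $\tilde H(x)=H(x)-2\log\log x+O(1)$. Also $H(\log n_i)-H(\log i)=O(1)$. By Theorem~\ref{thm:fine}, the height for this second sequence is almost surely $H(\log n)-2\log\log\log n+O(1)$.

\subsection{Proof of Theorem~\ref{thm:quick}}

Let $f_\pm(x)=x+\lambda x^\beta\pm C\log x$, with $C$ a large constant. There is $c>0$ such that
\begin{equation}\label{eq:abel}
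H(f_\pm(x))-H(x)=1+O(H(x)^{-1-c}).
\end{equation}
Indeed, by Taylor's formula the error is $O(x^{2\beta-2}+x^{-\beta}\log x)$ if $\frac12<\beta<1$. It is $O(\log x/x)$ if $\beta=1$, and $O(1/\log x)$ if $\beta>1$.

\emph{Upper bound.} Take $\ell_0$ large and $\ell_{t+1}=f_-(\ell_t)$. Then $H(\ell_t)=t+O(1)$ by \eqref{eq:abel}. If $C$ is large enough,
\[
r_t:=\sum_{j>e^{\ell_t}}q_j\le\tfrac12e^{\ell_t-\ell_{t+1}}.
\]
Let $N=\lfloor e^{\ell_0}\rfloor$ and $y\ge1$. On chains with $j_0\le N<j_1$, impose the barrier $j_{y+t}>e^{\ell_t}$ for $t\ge1$. By \eqref{eq:chain}, the expected number of open chains ending with a first violation at index $t$ is at most
\[
W_N\,r_0^y\,r_1\cdots r_{t-1}\,e^{\ell_t}/w_1\le W_N\,r_0^{y-1}\,2^{-t}e^{\ell_0}/w_1.
\]
The sum over $t$ tends to $0$ as $y\to\infty$. Hence $Y_k=k-H(\log\tau_k)$ is almost surely bounded above.

\emph{Convergence.} Each vertex of positive weight has infinitely many children, so all the $\tau_k$ are finite. Let $x_k=\log\tau_k\ge\log k$ and $m=\lfloor e^{f_+(x_k)}\rfloor$. For large $k$, given $\T_{\tau_k}$, the probability that $\ttu_{\tau_k}$ has no child in $\T_m$ is at most
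\[
\exp\big(-w_{\tau_k}(m-\tau_k)/W_\infty\big)\le e^{-x_k^2}\le e^{-\log^2k}.
\]
So almost surely $x_{k+1}\le f_+(x_k)$ for large $k$. By \eqref{eq:abel} and the upper bound, $Y_{k+1}\ge Y_k-O(k^{-1-c})$. A sequence with this property that is bounded above converges. \qed

\appendix
\section{Proof of the volume estimates}

\subsection{A Poisson walk in a slowly varying linear potential}

Let $\xi+1$ be a Poisson variable of mean $1$, so that $\E\xi=0$ and $\E\xi^2=\E\xi^3=1$. Let $\rho_t>0$ tend to $0$, and assume that
\[
\varepsilon_t=\rho_t^3/2+O(\rho_t^5),\qquad \nu_t:=\log(\rho_{t+1}/\rho_t)\ \text{ satisfies }\ |\nu_t|\le K\rho_t^3.
\]
For a function $U$ on $\N$ with $U(0)=0$, set $\mathcal T_tU(y)=e^{-\varepsilon_ty}\,\E U(y+\xi)$ for $y\ge1$, and $\mathcal T_tU(0)=0$. Let $U_s=\mathbf 1_{\{y_0\}}$ and $U_{t+1}=\mathcal T_tU_t$. Define
\[
\mathcal L=\sum_{r=s}^{t-1}\Big(\frac{\rho_r^3}{12}-\frac{\fa\rho_r^2}2\Big),\qquad \mathcal E=3\sum_{r=s}^{t-1}\big(\rho_r^{10/3}+K'\rho_r^3\big).
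\]
Here $K'=0$ if $\nu_{t+1}-\nu_t=O(\rho_t^6)$, which we call the smooth case. Otherwise $K'$ is a sufficiently large constant depending only on $K$.

\begin{lemma}\label{lem:airy}
For $s$ large and $m=\lceil\rho_s^{-2}\rceil$, the following hold.
\begin{enumerate}
\item[(i)] For every $y_0$, $\ U_t(y)\le C_s\,y\,\rho_t^{3/2}e^{\mathcal L+\mathcal E}$.
\item[(ii)] If $y_0=1$, then $U_t(y)\le Cy(t-s+1)^{-3/2}$.
\item[(iii)] If $y_0=1$ and $t\ge s+m$, then
\[
U_t(y)\le Cy(\rho_s\rho_t)^{3/2}e^{\mathcal L+\mathcal E},\qquad U_t(1)\ge(\rho_s\rho_t)^{3/2}e^{\mathcal L-\mathcal E-C\sqrt{\log m}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(u)=\mathrm{Ai}(u-\fa)$. Then $f(0)=0<f'(0)$, $f>0$ on $(0,\infty)$, and $f''=(u-\fa)f$. With $\tilde f=f+|f'|$, the classical asymptotics of $\mathrm{Ai}$ and $\mathrm{Ai}'$ give, for $u\ge0$,
\begin{equation}\label{eq:Ai}
\tilde f\asymp(1+u)^{1/4}e^{-\frac23(u-\fa)_+^{3/2}},\qquad uf'\le Cf,\qquad \tilde f\le f'+C(1+u)f.
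\end{equation}
We write $\rho=\rho_t$, $\nu=\nu_t$, $u=\rho y$ and $u_*=\log(1/\rho)$.

\emph{Step 1: approximate solutions.} Set
\[
\Phi_t^\pm(y)=\varphi(u)=f(u)\big(1+\rho(ku^2+\mu u)\big),\qquad \mu=\frac\fa6\mp\rho^{1/2}.
\]
Here $k=\nu/(2\rho^3)-1/12$ in the smooth case, and $k=\pm(K+1)$ otherwise. In both cases $k$ and $\mu$ are bounded, and change by $O(\rho^3)$ from $t$ to $t+1$.

Let $u\le u_*$, and let $R$ denote any term that is $O(\rho^4u_*^C\tilde f(u))$. Each derivative of $\varphi$ is a combination of $f$ and $f'$ with polynomial coefficients. Since $\xi\ge-1$ has all moments, Taylor's formula and \eqref{eq:Ai} give
\[
\E\varphi(u+\rho\xi)=\varphi+\tfrac12\rho^2\varphi''+\tfrac16\rho^3\varphi'''+R.
\]
We have $\varphi''=(u-\fa)\varphi+2\rho((2ku+\mu)f'+kf)$ and $f'''=f+(u-\fa)f'$. Also $e^{-\varepsilon_ty}=1-\rho^2u/2+O(\rho^4u_*^2)$. Therefore
\begin{align*}
\mathcal T_t\Phi_t^\pm(y)&=\Big(1-\frac{\fa\rho^2}2\Big)\varphi+\rho^3\Big[\Big(k+\frac16\Big)f+\Big(\Big(2k+\frac16\Big)u+\mu-\frac\fa6\Big)f'\Big]+R,\\
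\Phi_{t+1}^\pm(y)&=\varphi+\nu uf'+R.
\end{align*}
Let $\lambda_t=\exp(-\fa\rho^2/2+\rho^3/12+\nu/2)$ and $Q=\rho^3(2k+\frac16)-\nu$. Subtracting,
\[
\pm(\mathcal T_t\Phi_t^\pm-\lambda_t\Phi_{t+1}^\pm)=\pm Q\,(f/2+uf')-\rho^{7/2}f'+R.
\]
In the smooth case $Q=0$. Otherwise $0\le\pm Q\le(3K+3)\rho^3$. By \eqref{eq:Ai}, the first term is at most $K'\rho^3f$. Again by \eqref{eq:Ai}, $-\rho^{7/2}f'\le-\rho^{7/2}\tilde f+C\rho^{7/2}u_*f$, and $-\rho^{7/2}\tilde f$ absorbs $R$. So, for large $t$,
\begin{equation}\label{eq:approx}
\pm(\mathcal T_t\Phi_t^\pm-\lambda_t\Phi_{t+1}^\pm)(y)\le(\rho^{10/3}+K'\rho^3)f(u)\qquad(u\le u_*).
\end{equation}
For $u>u_*$, both $|\mathcal T_t\Phi_t^\pm(y)|$ and $|\Phi_{t+1}^\pm(y)|$ are at most $\rho^5$, by the decay of $f$.

\emph{Step 2: exact super- and subsolutions.} Let $C_3=12\sup_{0<u\le20}u/f(u)$, and fix $c_0>0$ smaller than both $1/(2C_3)$ and $f'(0)/2$. For a large starting time $s_1$ and $t\ge s_1$, set
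\begin{gather*}
c_t=c_0\exp\Big(-\sum_{r=s_1}^{t-1}\rho_r^2\Big)+\rho_t^2,\qquad \chi_t(y)=c_t\rho_ty,\qquad \Psi_t^\pm=\Phi_t^\pm\pm\chi_t,\\
e_t=3(\rho^{10/3}+K'\rho^3)+C_3\rho^2c_t,\qquad \lambda_t^\pm=\lambda_te^{\pm e_t}.
\end{gather*}
Then $e_t\le\rho^2$, and so $\lambda_t^\pm\chi_{t+1}\ge(1-4\rho^2)\chi_t$. Also $\mathcal T_t\chi_t=e^{-\varepsilon_ty}\chi_t$. Hence $\mathcal T_t\chi_t-\lambda_t^\pm\chi_{t+1}$ is at most $\frac13C_3\rho^2c_tf(u)$ for $u\le20$, and at most $-\rho^2\chi_t\le-\rho^4$ for $u\ge20$.

For $u\le u_*$ we have $\Phi_{t+1}^\pm(y)\ge f(u)/2$. So replacing $\lambda_t$ by $\lambda_t^\pm$ lowers the left-hand side of \eqref{eq:approx} by at least $e_tf(u)/3$. Adding these bounds, we get for all $y\ge1$
\[
\mathcal T_t\Psi_t^+\le\lambda_t^+\Psi_{t+1}^+,\qquad \mathcal T_t\Psi_t^-\ge\lambda_t^-\Psi_{t+1}^-.
\]
Since $\mathcal T_t$ preserves order, any comparison of $U_{s_1}$ with a multiple of $\Psi_{s_1}^\pm$ propagates to later times. It is multiplied by $\prod_r\lambda_r^\pm$, which we evaluate using $\prod_r e^{\nu_r/2}=(\rho_t/\rho_{s_1})^{1/2}$ and $\sum_r\rho_r^2c_r\le C+\sum_r\rho_r^4$. The term $C_3\sum_r\rho_r^4$ can be absorbed in $\mathcal E$, because the exponent $10/3$ in \eqref{eq:approx} may be replaced by any number below $7/2$.

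The definitions also give, for some constant $M_0$,
\[
\Psi_t^+(y)\le C\rho_ty,\qquad \Psi_t^-(1)\ge c\rho_t,\qquad \Psi_{s_1}^+(y)\ge c\rho_{s_1}y,\qquad \Psi_{s_1}^-(y)\le C\rho_{s_1}y\,\mathbf 1_{\rho_{s_1}y\le M_0}.
\]
Taking $s_1=s$, we have $U_s\le C\rho_s^{-1}\Psi_s^+$ for every $y_0$. This proves (i).

\emph{Step 3: the first $m$ steps.} Let $Y$ be the walk started at $1$ with increments distributed as $-\xi$. For $y_0=1$, $U_{s+n}(y)$ is the expectation of $\exp(-\sum_{r=1}^n\varepsilon_{s+r-1}Y_r)$ on the event $\mathcal A=\{Y_1,\dots,Y_n\ge1,\ Y_n=y\}$.

We use the ballot theorem \cite{T}: an integer random walk with steps at most $1$, conditioned to go from $0$ to $y>0$ in $n+1$ steps, stays positive with probability $y/(n+1)$. It gives
\[
\P(\mathcal A)=\frac{e\,y}{n+1}\,\P\big(\mathrm{Poisson}(n+1)=n+1-y\big)\le Cy(n+1)^{-3/2}.
\]
This proves (ii).

Now take $n=m$ and $s_1=s+m$. Then $\rho_{s_1}\sim\rho_s$, and the first $m$ terms of $\mathcal L$ sum to $O(1)$. By (ii), $U_{s_1}\le C\rho_s^2\Psi_{s_1}^+$. For $y\le M_0/\rho_{s_1}$, Stirling's formula gives $\P(\mathcal A)\ge cym^{-3/2}$.

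Since $\E e^{-h\xi}\le e^{h^2/2}$ for $h\ge0$, Doob's inequality shows that $\max_{r\le m}Y_r\le1+2\sqrt{m\log m}$, except with probability $m^{-2}$. Under this bound, $\sum_r\varepsilon_{s+r-1}Y_r\le C\sqrt{\log m}$. Hence $U_{s_1}\ge e^{-C\sqrt{\log m}}\rho_s^2\Psi_{s_1}^-$. Step 2 now gives (iii).
\end{proof}

\subsection{Estimates on the barrier}\label{app:barrier}

Functions of $x$ are evaluated at $x=\ell(t)$. A prime denotes $\mathrm d/\mathrm dx$, a dot denotes $\mathrm d/\mathrm dt$, and $[g]=g(t)-g(s)$. By \eqref{eq:R}, there is $\beta<1/2$ with $x\theta'\le\beta\theta$ for large $x$. Thus
\begin{equation}\label{eq:sizes}
\gamma=\theta+O(\log\theta),\qquad d=1+O(1/\theta),\qquad c\,\theta/x\le\kappa\le C\theta^2/x\le C\theta^{-c}.
\end{equation}
The logarithmic derivatives of $\theta,\theta',\omega,\gamma,d,\kappa$ are all $O(1/x)$, and $1/x=O(\theta')$. Differentiating the equation for $\gamma$ gives $d\,\gamma'=\theta'(1-\gamma e^{-\theta})$, that is, $\gamma\theta'-\gamma'=\kappa$.

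Let $v=\dot\ell=1/H_\sigma'$. By \eqref{eq:H}, $v=\gamma/(1-\zeta)$, where
\[
d\,\gamma\zeta=\fc\,\kappa^{2/3}-d\,\gamma^2\Big(\frac{7\theta'}{6\theta}+\frac1{2x\theta}+\frac{\sigma\omega\theta'}{\theta^2}\Big).
\]
Hence $v-\gamma=O(\kappa^{2/3})$ and $(v-\gamma)'=O(\kappa^{2/3}/x)$. The function $\vartheta=-\log\dot b=\theta-\log v$ therefore satisfies
\begin{equation}\label{eq:vartheta}
\dot\vartheta=v\theta'-v'=\kappa+O(\kappa^{5/3}).
\end{equation}
In particular $b$ is concave.

Since $\theta(y)\ge\theta(x)(y/x)^\beta$ for large $y\le x$, we have $cx/\theta\le t\le(1+o(1))x/((1-\beta)\theta)$. Thus $t\dot\Theta/\Theta\le\beta/(1-\beta)+o(1)<1$, so $\Theta(t)/t$ decreases. The estimates \eqref{eq:facts} follow from $\dot G=v(1-e^{-\theta})$, $\dot\Theta\sim\kappa$ and $\theta(x)/\log x\to\alpha$.

Below, $o(\omega_t)$ is uniform in $s\le t$ as $s\to\infty$, for fixed $\sigma$. By \eqref{eq:sizes} and $\dot\Theta\sim\kappa$,
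\begin{equation}\label{eq:err}
\int_s^t\kappa^{10/9}=O(\Theta(t)^{1-c})=o(\omega_t).
\end{equation}

Consider $\dot G+1-\vartheta=v(1-e^{-\theta})+\log v+1-\theta$. As a function of $v$, it vanishes at $v=\gamma$ with derivative $d$. So it equals $d\,\gamma\zeta+O(\kappa^{4/3})$. Moreover $d\,\gamma^2/\theta=v(1+O(\log\theta/\theta))$, and this relative error contributes $O(\log^2\Theta(t))$ after integration. We obtain
\begin{equation}\label{eq:G}
[G]+t-s-\int_s^t\vartheta=\fc\int_s^t\kappa^{2/3}-\frac76[\Theta]-\frac12[\log\ell]-\sigma\int_s^t\frac\omega\theta\,\dot\Theta+o(\omega_t).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:vol}}

Let $\Delta_t=b(t+1)-b(t)$. For $1\le y\le t-s+y_0$, let $V_t(y)$ be the volume of
\[
\{b(s)<z_{s-y_0+1}<\dots<z_{t-y}\le b(t):\ z_r>b(r)\text{ for }r\ge s\},
\]
and let $V_t(y)=0$ for other $y$. In particular $V_s=\mathbf 1_{\{y_0\}}$. Splitting according to the number of coordinates above $b(t)$ gives, for $y\ge1$,
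\[
V_{t+1}(y)=\sum_{n\ge0}\frac{\Delta_t^n}{n!}V_t(y-1+n),\qquad \V_{y_0}(s,t;a)=\sum_{y\ge1}V_t(y)\frac{(a-b(t))^{y-1}}{(y-1)!}.
\]
Define $U_t$ by
\[
V_t(y)=\Pi\,\Delta_s^{y_0-1}\Delta_t^{1-y}\,U_t(y),\qquad \Pi=e^{t-s}\,\frac{\Delta_s}{\Delta_t}\prod_{r=s}^{t-1}\Delta_r.
\]
The first identity becomes $U_{t+1}=\mathcal T_tU_t$, with $\varepsilon_t=\log(\Delta_t/\Delta_{t+1})$. By concavity, $b(t+x)-b(t)\le(x+1)\Delta_t$, so the second gives
\begin{equation}\label{eq:VU}
\V_{y_0}(s,t;b(t+x))\le Ce^{2x}\Delta_s^{y_0-1}\,\Pi\sup_{y\ge1}\frac{U_t(y)}y,\qquad \V(s,t;b(t))=\Pi\,U_t(1)\ \text{ (with $y_0=1$)}.
\end{equation}

Set $\rho_t=(2\kappa(\ell(t)))^{1/3}$. By \eqref{eq:vartheta}, $\varepsilon_t=\rho_t^3/2+O(\rho_t^5)$. The time derivative of $\log\kappa$ is $O(\gamma/x)=O(\kappa)$. So $|\nu_t|\le K\rho_t^3$ for large $t$, with $K$ independent of $\sigma$. In the fine setting, the bound on $\theta'''$ makes the second time derivative $O(\gamma^2/x^2)=O(\kappa^2)$, and we are in the smooth case.

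Lemma~\ref{lem:airy} therefore applies. By \eqref{eq:vartheta} and \eqref{eq:err}, in both settings $\mathcal E\le C\omega_t$ with $C$ independent of $\sigma$, and
\[
\mathcal L=-\fc\int_s^t\kappa^{2/3}+\frac16[\Theta]+o(\omega_t).
\]
Next, $-\log\Delta_r=\int_r^{r+1}\vartheta+O(\kappa^2)=\Theta(r)+O(\log\Theta(r))$. Hence $\log\Pi=t-s-\int_s^t\vartheta+[\Theta]+o(\omega_t)$. Combining this with \eqref{eq:G}, the Airy terms and the multiples of $[\Theta]$ cancel:
\begin{equation}\label{eq:cancel}
e^{[G]}\,\Pi\,e^{\mathcal L}=\sqrt{\ell(s)/\ell(t)}\,\exp\Big(-\sigma\int_s^t\frac\omega\theta\,\dot\Theta+o(\omega_t)\Big).
\end{equation}
The integral is at least $\omega_t-\omega_s$. By \eqref{eq:sizes} and $t\asymp\ell(t)/\Theta(t)$,
\[
(\rho_s\rho_t)^{3/2}\sqrt{\ell(s)/\ell(t)}=t^{-1}\Theta(t)^{O(1)}=t^{-1}e^{o(\omega_t)}.
\]

We now insert Lemma~\ref{lem:airy} and \eqref{eq:cancel} into \eqref{eq:VU}. Part (i) of the lemma gives (a), since $\Delta_s\le1/2$. The upper bound in part (iii) gives (b) for $t\ge s+m$. For $t<s+m$ we have $\mathcal L=O(1)$, and part (ii) gives (b). Finally, $m=O(s^{2/3})$ and $\sqrt{\log m}=O(\sqrt{\Theta(s)})=o(\omega_t)$, so the lower bound in part (iii) gives (c). \qed

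\begin{thebibliography}{99}\small
\bibitem{BV} K.~Borovkov and V.~Vatutin. On the asymptotic behaviour of random recursive trees in random environments. \emph{Adv. in Appl. Probab.} 38, 2006.
\bibitem{BZ} M.~Bramson and O.~Zeitouni. Tightness for a family of recursion equations. \emph{Ann. Probab.} 37, 2009.
\bibitem{EFW} A.~Elvey Price, W.~Fang and M.~Wallner. Compacted binary trees admit a stretched exponential. \emph{J. Combin. Theory Ser. A} 177, 2021.
\bibitem{F} M.~Fang. Tightness for maxima of generalized branching random walks. \emph{J. Appl. Probab.} 49, 2012.
\bibitem{FZ} M.~Fang and O.~Zeitouni. Slowdown for time inhomogeneous branching Brownian motion. \emph{J. Stat. Phys.} 149, 2012.
\bibitem{HS} Y.~Hu and Z.~Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37, 2009.
\bibitem{J} S.~Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms} 1, 1990.
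\bibitem{L} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.} 20, 1992.
\bibitem{MZ} P.~Maillard and O.~Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.
\bibitem{M} B.~Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. \emph{Stochastic Process. Appl.} 125, 2015.
\bibitem{PS1} M.~Pain and D.~S\'enizergues. Correction terms for the height of weighted recursive trees. \emph{Ann. Appl. Probab.} 32:3027--3059, 2022.
\bibitem{PS2} M.~Pain and D.~S\'enizergues. Height of weighted recursive trees with sub-polynomially growing total weight. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60:1949--1984, 2024. Numbering refers to arXiv:2204.05908.
\bibitem{S} D.~S\'enizergues. Geometry of weighted recursive and affine preferential attachment trees. \emph{Electron. J. Probab.} 26, no.~80, 2021.
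\bibitem{T} L.~Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.
\end{thebibliography}
\end{document}
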